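\documentclass[a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ini}[1]{\operatorname{in}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\hy}{\hat{y}}
\newcommand{\oz}{\overline{z}}

\begin{document}

\title{Cluster algebras via edges of Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
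We give a short and elementary proof of Conjectures 5.4, 6.13, 7.2, 7.10 and 7.12 of Fomin and Zelevinsky's \emph{Cluster algebras~IV}, which Plamondon established in the skew-symmetric case by means of cluster categories. Our proof covers all skew-symmetrizable exchange matrices, and the only theorem on cluster algebras that it relies on is the Laurent phenomenon. We restrict the compatible Poisson bracket to an edge of the Newton polytope of a cluster monomial and take a residue. This yields one inequality, from which the five statements follow.
\end{abstract}

\maketitle

\tableofcontents

%==========================================================================
\section{Introduction}

The first theorem about the cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ02} is the Laurent phenomenon: each cluster variable is a Laurent polynomial in the variables of each seed. In \cite{FZ07}, the same authors encoded these Laurent polynomials by \emph{$F$-polynomials} and \emph{$\bg$-vectors}, and made the following conjectures, among others:
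\begin{description}
  \item[(5.4)] the constant term of an $F$-polynomial is $1$;
  \item[(6.13)] within a cluster, the $\bg$-vectors are sign-coherent;
  \item[(7.2)] the cluster monomials form a linearly independent set;
  \item[(7.10)] a cluster monomial is determined by its $\bg$-vector, and the $\bg$-vectors of a cluster are a basis of $\bZ^r$;
  \item[(7.12)] when the initial seed is mutated, $\bg$-vectors change by an explicit piecewise-linear map.
\end{description}

All five are now theorems. The earlier work closest to ours comprises
\begin{itemize}
  \item a proof by C.~Fu and B.~Keller \cite{FK10} in the presence of a Hom-finite $2$-Calabi--Yau categorification;
  \item proofs in the skew-symmetric case by H.~Derksen, J.~Weyman and A.~Zelevinsky \cite{DWZ10} through quivers with potentials, by K.~Nagao \cite{Nagao13} through Donaldson--Thomas theory, and by P.-G.~Plamondon \cite[Theorems 3.7 and 3.13]{Plamondon11} through Hom-infinite cluster categories;
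  \item the removal of the full rank hypothesis from (7.2), in the skew-symmetric case, by G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon \cite{CKLP13};
  \item a proof in the skew-symmetrizable case by M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich \cite{GHKK18} through scattering diagrams, which T.~Nakanishi \cite{Nakanishi21} has reworked without toric geometry;
  \item a recursive construction of cluster variables from their $\bg$-vectors by F.~Li and J.~Pan \cite{LP22}, through weighted polytopes, in the totally sign-skew-symmetric case;
  \item an elementary and very general proof of (7.2) by P.~Cao \cite{Cao26}, which compares Newton polytopes.
\end{itemize}

For statements other than (7.2), the general proofs known to us all begin by setting up a substantial auxiliary theory; see the introduction of \cite{BN26} for a recent account of the situation for (5.4). In this paper, we prove all five statements directly from the Laurent phenomenon. We recover Theorems 3.7 and 3.13 of \cite{Plamondon11} in full, and the skew-symmetrizable case requires no extra work.

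Our main tool is Proposition \ref{prop::main}. For a skew-symmetric cluster algebra whose matrix has full rank, it says that every cluster monomial has the form
\begin{displaymath}
  x^g\Big(1+\sum_e c_e\,\hy^e\Big), \quad \textrm{where $e\in\bN^r$ and $\sum_{i=1}^r g_ie_i<0$ in every term of the sum.}
\end{displaymath}
By convexity, it suffices to check these conditions along the edges of the Newton polytope. There, each variable of a cluster becomes a monomial times a polynomial in a single variable. The Poisson bracket determines, up to a common factor, the multiplicities of a root in these polynomials. The Laurent phenomenon, applied to the \emph{initial} variables, then fixes the signs. This is done in section \ref{sect::pointed}. We deduce (6.13), (7.2), (7.10) and (7.12) in section \ref{sect::g} and (5.4) in section \ref{sect::F}.

Several ingredients are borrowed. The bracket is that of M.~Gekhtman, M.~Shapiro and A.~Vainshtein \cite{GSV03}, in the form given to it in \cite{BZ05}; we reprove what we need about it. The inequality $\sum g_ie_i<0$ was obtained from representation theory in \cite{CL12} and \cite{CKLP13}, and we pass from it to (7.2) as those papers do. Reading the $\bg$-vector off a lowest term is a familiar device, see \cite{FK10}, \cite{Plamondon11} and \cite{FO20}. Restrictions of $F$-polynomials to faces of their Newton polytopes are studied in \cite{Fei19} and \cite{LP22}, and links between $F$-polynomials and the bracket in \cite{Cao23}. What we believe to be new is the proof of Lemma \ref{lemm::edge}, and its use as the starting point for the conjectures.

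%==========================================================================
\section{Recollections}

We write $[a]_+=\max(a,0)$, and we use multi-index notation, as in $x^m=\prod_i x_i^{m_i}$. The \emph{exponents} of a Laurent polynomial are the vectors $m$ for which the coefficient of $x^m$ is non-zero. Their convex hull is its \emph{Newton polytope}.

%--------------------------------------------------------------------------
\subsection{Background on cluster algebras}
Our conventions are those of \cite{FZ07}.

\subsubsection{Seeds and mutations}
Fix integers $1\leq r\leq n$, positive integers $d_1,\ldots,d_r$, and a field $\cF$ of rational functions in $n$ variables over $\bQ$. A \emph{seed} $(\tB,\bx)$ consists of a free generating family $\bx=(x_1,\ldots,x_n)$ of $\cF$ and an integer $(n\times r)$-matrix $\tB=(b_{ij})$ with
\begin{displaymath}
  d_ib_{ij}=-d_jb_{ji} \qquad (1\leq i,j\leq r).
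\end{displaymath}
The ice quivers of \cite{Plamondon11} correspond to the case where all $d_i$ equal $1$. For $j\leq r$, put $\hy_j=\prod_{i=1}^n x_i^{b_{ij}}$, so that $\hy^e=x^{\tB e}$ for $e\in\bZ^r$.

The \emph{mutation} at $k\leq r$ produces the seed $(\tB',\bx')$ with $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$ and $b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}$ otherwise, with $x'_i=x_i$ for $i\neq k$, and with
\begin{equation}\label{eq::x}
  x_kx'_k=\prod_{i=1}^n x_i^{[b_{ik}]_+}+\prod_{i=1}^n x_i^{[-b_{ik}]_+}=(1+\hy_k)\prod_{i=1}^n x_i^{[-b_{ik}]_+}.
\end{equation}
Mutating twice at $k$ gives back the original seed. Substitution gives
\begin{equation}\label{eq::y}
  \hy'_k=\hy_k^{-1} \quad\textrm{and}\quad \hy'_j=\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}} \quad (j\neq k).
\end{equation}

From now on, we only consider seeds obtained from a given one by iterated mutation. The first $r$ variables of such a seed form a \emph{cluster}; they are \emph{cluster variables}, and monomials in them with non-negative exponents are \emph{cluster monomials}. The variables $x_{r+1},\ldots,x_n$ are shared by all seeds, and $\bP$ denotes the multiplicative group that they generate. The \emph{cluster algebra} $\cA$ is generated over $\bZ\bP$ by the cluster variables.

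\begin{theorem}[Laurent phenomenon, \cite{FZ02}, Theorem 3.1]\label{theo::Laurent}
For every seed $(\tB,\bx)$, every cluster variable belongs to $\bZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$.
\end{theorem}

The next two observations are also found in \cite{FZ07}.

\begin{lemma}\label{lemm::easy}
Let $u$ be a cluster monomial, expanded in a seed $(\tB,\bx)$.
\begin{enumerate}
  \item The exponents of $u$ lie in a single coset of $\tB\bZ^r$ in $\bZ^n$.
  \item For $i>r$, the lowest power of $x_i$ occurring in $u$ is $x_i^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq::y}, the field $\bQ(\hy_1,\ldots,\hy_r)$ is the same for all seeds. By \eqref{eq::x} and induction, $u=x^mP(\hy)/Q(\hy)$ for some $m\in\bZ^n$ and polynomials $P$ and $Q$. The part of $u$ supported on any coset other than $m+\tB\bZ^r$ is then annihilated by $Q(\hy)$, so it is zero.

(2) Let $v$ be the $x_i$-adic valuation. Cluster variables are quotients of polynomials with non-negative coefficients, and for such quotients $v(f+h)=\min(v(f),v(h))$. Suppose that $v$ vanishes on a cluster. In an exchange relation from this cluster, at least one of the two monomials does not contain $x_i$, so their sum has valuation $0$. By induction, $v$ vanishes on all cluster variables.
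\end{proof}

\subsubsection{$\bg$-vectors and $F$-polynomials}\label{sect::definitions}
Suppose that $\tB$ has full rank $r$. Write a cluster monomial as $x^gR(\hy)$, where $g\in\bZ^n$ and $R$ is a quotient of two polynomials in $y_1,\ldots,y_r$, neither divisible by any $y_j$. Its \emph{$\bg$-vector} with respect to $(\tB,\bx)$ is $(g_1,\ldots,g_r)$; see \cite[Section 7]{FZ07}. A family of vectors is \emph{sign-coherent} if no coordinate is positive on one member and negative on another.

The seed $(\tB,\bx)$ has \emph{principal coefficients} if $n=2r$ and the last $r$ rows of $\tB$ form the identity matrix. In that case, the \emph{$F$-polynomial} of a cluster variable is obtained by setting $x_1=\ldots=x_r=1$ in its expansion.

%--------------------------------------------------------------------------
\subsection{The compatible bracket}\label{sect::bracket}
The material of this section comes from \cite{GSV03} and \cite{BZ05}. Let $(\tB,\bx)$ be a seed with $\tB$ of rank $r$. For $m\in\bQ^n$ and $e\in\bQ^r$, put
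\begin{displaymath}
  \langle m,e\rangle=\sum_{i=1}^r d_im_ie_i .
\end{displaymath}
We have $\langle\tB e,e'\rangle=-\langle\tB e',e\rangle$, and in particular
\begin{equation}\label{eq::skew}
  \langle \tB e,e\rangle=0.
\end{equation}
As $\tB$ is injective, the rule $\Lambda(m,\tB e)=\langle m,e\rangle$ defines a bilinear form on $\bQ^n\times\tB\bQ^r$, which is skew-symmetric on $\tB\bQ^r$. Extend it to a skew-symmetric form $\Lambda$ on $\bQ^n$, by making it vanish on a complement of $\tB\bQ^r$. Let $(\Lambda_{ij})$ be its matrix. For non-zero $f,h\in\cF$, put
\begin{displaymath}
  \{f,h\}=\sum_{i,j}\Lambda_{ij}\,x_ix_j\frac{\partial f}{\partial x_i}\frac{\partial h}{\partial x_j} \quad\textrm{and}\quad \omega(f,h)=\frac{\{f,h\}}{fh}.
\end{displaymath}
Thus $\{x^m,x^{m'}\}=\Lambda(m,m')x^{m+m'}$. The pairing $\omega$ is skew-symmetric and turns products into sums in each argument. Moreover,
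\begin{equation}\label{eq::rules}
  \omega(x^m,\hy^e)=\langle m,e\rangle \quad\textrm{and}\quad \omega\big(f,P(h)\big)=\frac{h\dot P(h)}{P(h)}\,\omega(f,h),
\end{equation}
where $P$ is a polynomial in one variable and $\dot P$ is its derivative.

\begin{lemma}\label{lemm::bracket}
If $z_1,\ldots,z_n$ are the variables of any seed, then $\omega(z_i,z_j)\in\bQ$ for all $i$ and $j$, and the matrix of that seed has rank $r$.
\end{lemma}
\begin{proof}
The seed used to define $\omega$ satisfies
\begin{equation}\label{eq::compatible}
  \omega(x_i,x_j)\in\bQ \quad (i,j\leq n) \qquad\textrm{and}\qquad \omega(x_i,\hy_j)=\delta_{ij}d_j \quad (i\leq n,\ j\leq r).
\end{equation}
The second condition forces $\hy^e\neq1$ for $e\neq0$, that is, full rank. It is therefore enough to show that if any seed satisfies \eqref{eq::compatible}, then so does its mutation at $k$.

Put $\theta=\hy_k/(1+\hy_k)$, so that $\omega(f,1+\hy_k)=\theta\,\omega(f,\hy_k)$. For $i\neq k$, both $\omega(x_i,\hy_k)$ and $\omega(x_i,1+\hy_k)$ vanish. By \eqref{eq::x} and \eqref{eq::y}, this gives $\omega(x_i,x'_k)\in\bQ$ and $\omega(x_i,\hy'_j)=\delta_{ij}d_j$. Next, $\omega(x'_k,\hy_k)=-d_k$, so $\omega(x'_k,\hy'_k)=d_k$. Finally, for $j\neq k$, we have $\omega(\hy_k,\hy_j)=d_jb_{jk}$, and hence
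\begin{displaymath}
  \omega(x'_k,\hy'_j)=d_j\big([-b_{jk}]_++\theta b_{jk}\big)-d_k\big([b_{kj}]_+-\theta b_{kj}\big).
\end{displaymath}
This is zero because $d_jb_{jk}=-d_kb_{kj}$.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Initial forms}\label{sect::initial}
Given $w\in\bR^n$, we give $x^m$ the \emph{weight} $w\cdot m$. The weight of a non-zero Laurent polynomial $f$ is the lowest weight of its terms, and its \emph{initial form} $\ini{w}f$ is the sum of the terms of that weight. Weights add and initial forms multiply under products, so both extend to non-zero rational functions. We shall use the following rule, which reduces to the case of Laurent polynomials on clearing denominators: in a finite sum, if the initial forms of the summands of lowest weight do not add up to zero, then they add up to the initial form of the sum.

We call $w$ \emph{generic} if its coordinates are linearly independent over $\bQ$. Distinct monomials then have distinct weights. Generic vectors are dense in $\bR^n$.

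%==========================================================================
\section{Application to skew-symmetrizable cluster algebras}

Throughout this section, $(\tB,\bx)$ is a seed with $\tB$ of rank $r$. Expansions and initial forms refer to this seed. By Lemma \ref{lemm::bracket}, any other seed of $\cA$ may take its place.

%--------------------------------------------------------------------------
\subsection{Cluster monomials are pointed}\label{sect::pointed}
All five conjectures will be derived from the next statement. Without the final inequality, it says that cluster monomials are \emph{pointed} in the sense of \cite{Qin17}.

\begin{proposition}\label{prop::main}
Every cluster monomial $u$ can be written as $u=x^gF(\hy)$, where $g\in\bZ^n$ and $F\in\bZ[y_1,\ldots,y_r]$ has constant term $1$. Moreover, $\langle g,e\rangle<0$ for every non-zero exponent $e$ of $F$.
\end{proposition}

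The proof uses two lemmas. Fix a seed with variables $z_1,\ldots,z_n$ such that $u=z^p$, with $p\in\bN^n$. The first lemma shows that the Laurent phenomenon survives the passage to initial forms.

\begin{lemma}\label{lemm::initial}
Let $w\in\bR^n$, and put $\oz_j=\ini{w}z_j$.
\begin{enumerate}
  \item If $w$ is generic, then $\oz_j=x^{m_j}$ for a basis $m_1,\ldots,m_n$ of $\bZ^n$.
  \item For arbitrary $w$, each $x_i$ is a Laurent polynomial in $\oz_1,\ldots,\oz_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This holds for $\bx$. Suppose that it holds for a seed, and mutate that seed at $k$. The $k$-th column of its matrix is non-zero, so the two monomials in the exchange relation are distinct. Since the $m_j$ are independent, their initial forms are distinct monomials in $\bx$, and one of these is the initial form of the sum. Hence $\ini{w}z'_k=x^{m'_k}$ with $m'_k\in-m_k+\sum_{j\neq k}\bZ m_j$, and we again have a basis.

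(2) For a generic $w'$ close enough to $w$, we have $\ini{w'}\oz_j=\ini{w'}z_j$ for all $j$. By (1), the elements $\oz^{\,c}$, $c\in\bZ^n$, have distinct $w'$-weights, so they are linearly independent. By Theorem \ref{theo::Laurent}, $x_i$ is a finite sum of non-zero terms $\lambda_cz^c$ with distinct $c\in\bZ^n$. The initial forms $\lambda_c\oz^{\,c}$ of the terms of lowest $w$-weight cannot cancel, so they add up to $\ini{w}x_i=x_i$.
\end{proof}

The second lemma is the heart of the paper.

\begin{lemma}\label{lemm::edge}
Let $e\in\bZ^r$ be a primitive vector, and let $m$ be an endpoint of an edge of the Newton polytope of $u$ which is parallel to $\tB e$. Then either $e\in\bN^r$ and $\langle m,e\rangle<0$, or $-e\in\bN^r$ and $\langle m,e\rangle>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to one variable.} The vectors $w$ whose minimum on the polytope is attained exactly on the given edge form a non-empty open subset of the hyperplane $(\tB e)^\perp$. Avoiding countably many proper subspaces of this hyperplane, choose such a $w$ which is orthogonal to no integer vector outside $\bQ\tB e$. Put $Y=\hy^e$ and $\oz_j=\ini{w}z_j$. By Lemma \ref{lemm::easy}(1), any two exponents of $\oz_j$ differ by an element of $\bZ\tB e$. Thus
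\begin{displaymath}
  \oz_j=x^{m_j}f_j(Y) \qquad (1\leq j\leq n)
\end{displaymath}
for some $m_j\in\bZ^n$ and some polynomials $f_j$. Since $\ini{w}u=\oz^{\,p}$ has at least two terms, $\prod_jf_j^{p_j}$ has a root $\xi\in\bC^*$. Let $\nu_j\geq0$ be the order of vanishing of $f_j$ at $\xi$. Then $p\cdot\nu>0$.

Grade the ring of Laurent polynomials by $\deg x^q=\langle q,e\rangle$. By \eqref{eq::skew}, $Y$ has degree $0$, so $\oz_j$ is homogeneous of degree $a_j=\langle m_j,e\rangle$. Since $m$ is an exponent of $\oz^{\,p}$, we have $\langle m,e\rangle=p\cdot a$.

\emph{Step 2: degrees are proportional to orders of vanishing.} By Lemma \ref{lemm::bracket}, $\{z_i,z_j\}=\lambda_{ij}z_iz_j$ with $\lambda_{ij}\in\bQ$. The bracket of two monomials is a multiple of their product. Keeping only the terms whose weight is that of $z_iz_j$, we therefore get $\{\oz_i,\oz_j\}=\lambda_{ij}\oz_i\oz_j$. By \eqref{eq::rules}, this reads
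\begin{displaymath}
  \lambda_{ij}=\Lambda(m_i,m_j)+a_i\,\frac{Y\dot f_j(Y)}{f_j(Y)}-a_j\,\frac{Y\dot f_i(Y)}{f_i(Y)}.
\end{displaymath}
This is an identity between rational functions of the variable $Y$. Taking residues at $\xi$ gives $a_i\nu_j=a_j\nu_i$. As $\nu\neq0$, there is $\kappa\in\bQ$ such that
\begin{displaymath}
  a=\kappa\nu .
\end{displaymath}

\emph{Step 3: the signs.} Let $i\leq r$. By Lemma \ref{lemm::initial}(2), $x_i$ is a linear combination of elements $\oz^{\,c}$ with $c\in\bZ^n$. Since $x_i$ and the $\oz_j$ are homogeneous, we may keep only the terms with $c\cdot a=\deg x_i=d_ie_i$. Each $\oz^{\,c}$ is a Laurent monomial in $\bx$ times a rational function of $Y$ of order $c\cdot\nu$ at $\xi$. If all these orders were positive, then $x_i$ would vanish at the points of $(\bC^*)^n$ where $Y=\xi$. This is absurd, as such points exist. So there is a vector $c$, depending on $i$, with
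\begin{displaymath}
  d_ie_i=\kappa\,(c\cdot\nu) \quad\textrm{and}\quad c\cdot\nu\leq0.
\end{displaymath}
It follows that $\kappa e_i\leq0$ for all $i\leq r$, and that $\kappa\neq0$ because $e\neq0$. Finally, $\langle m,e\rangle=\kappa\,(p\cdot\nu)$ has the sign of $\kappa$. The cases $\kappa<0$ and $\kappa>0$ are the two alternatives of the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::main}]
Since $\tB$ has rank $r$, there is a generic $w$ for which every $\hy_j$ has positive weight. By Lemma \ref{lemm::initial}(1), $\ini{w}u=x^g$ for some $g$, with coefficient $1$. The point $g$ is a vertex of the Newton polytope of $u$. By Lemma \ref{lemm::easy}(1), each edge leaving $g$ points in a direction $\tB e$ with $e\in\bZ^r$ primitive. The weight increases along this edge, so $\hy^e$ has positive weight, and $-e\notin\bN^r$. By Lemma \ref{lemm::edge}, $e\in\bN^r$ and $\langle g,e\rangle<0$.

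Any other exponent of $u$ has the form $g+\tB e'$ with $0\neq e'\in\bZ^r$. A polytope is contained in the cone spanned at a vertex by the edges leaving it, and $\tB$ is injective. Hence $e'$ is a non-negative linear combination of the above vectors $e$. Therefore $e'\in\bN^r$ and $\langle g,e'\rangle<0$.
\end{proof}

\begin{remark}
The Laurent phenomenon was used in both directions, and this is essential. The elements $x_1(1+\hy_1),x_2,\ldots,x_n$ are Laurent polynomials on which $\omega$ takes constant values, yet the first one violates the inequality of Proposition \ref{prop::main}. Here $x_1$ is not a Laurent polynomial in these elements.
\end{remark}

%--------------------------------------------------------------------------
\subsection{Lowest terms and $\bg$-vectors}\label{sect::g}
We write $g(u)\in\bZ^n$ for the vector $g$ of Proposition \ref{prop::main}. It is characterized by $\ini{w}u=x^{g(u)}$, for any $w$ giving positive weight to all the $\hy_j$. In particular, $g(uv)=g(u)+g(v)$ if $u$ and $v$ are monomials in the same cluster. Since $F$ has constant term $1$, the first $r$ coordinates of $g(u)$ form the $\bg$-vector of $u$ as defined in section \ref{sect::definitions}.

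\begin{corollary}\label{coro::proper}
Let $u$ be a cluster monomial with $\bg$-vector $(g_1,\ldots,g_r)$. If $g_1,\ldots,g_r\geq0$, then $u=x_1^{g_1}\cdots x_r^{g_r}$. Otherwise, every exponent of $u$ has a negative entry among its first $r$ coordinates.
\end{corollary}
\begin{proof}
Let $g=g(u)$. In the first case, no $e\in\bN^r$ satisfies $\langle g,e\rangle<0$. So $u=x^g$, and $g_i=0$ for $i>r$ by Lemma \ref{lemm::easy}(2). In the second case, the claim is clear for the exponent $g$. For any other exponent $g+\tB e$, it follows from $e\in\bN^r$ and $\langle g+\tB e,e\rangle=\langle g,e\rangle<0$.
\end{proof}

We come to the main theorem, whose skew-symmetric case is \cite[Theorem 3.7]{Plamondon11}.

\begin{theorem}\label{theo::g}
Let $\cA$ be the cluster algebra of a seed $(\tB,\bx)$, where $\tB$ has full rank $r$.
\begin{enumerate}
  \item {\rm (Conjecture 6.13.)} For each cluster, the $\bg$-vectors of its variables are sign-coherent.
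  \item {\rm (Conjecture 7.2.)} The cluster monomials are linearly independent over $\bZ\bP$.
  \item {\rm (Conjecture 7.10.)} Cluster monomials with the same $\bg$-vector are equal. For each cluster, the $\bg$-vectors of its variables are a $\bZ$-basis of $\bZ^r$.
  \item {\rm (Conjecture 7.12.)} Let $(\tB',\bx')$ be the mutation of $(\tB,\bx)$ at $k$. The $\bg$-vectors $(g_j)$ and $(g'_j)$ of a cluster monomial with respect to $(\tB,\bx)$ and $(\tB',\bx')$ satisfy
  \begin{equation}\label{eq::g}
    g'_j=\begin{cases} -g_k & \textrm{if } j=k,\\ g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0) & \textrm{if } j\neq k.\end{cases}
  \end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (4), and prove \eqref{eq::g} for all $j\leq n$. Proposition \ref{prop::main}, applied in both seeds, gives
\begin{displaymath}
  x^gF(\hy)=u=(x')^{g'}F'(\hy').
\end{displaymath}
Choose $\varepsilon>0$ with $\varepsilon\deg F'<1$, where $\deg F'$ is the total degree. Choose $w$ so that $\hy_k$ has weight $\varepsilon$ and the other $\hy_j$ have weight $1$. Then $\ini{w}(1+\hy_k)=1$. By \eqref{eq::y}, $\hy'_k$ has weight $-\varepsilon$, and $\hy'_j$ has weight at least $1$ for $j\neq k$. So every term of $F'(\hy')$ involving some $\hy'_j$ with $j\neq k$ has positive weight. It follows that $\ini{w}F'(\hy')$ is a multiple of $\hy_k^{-s}$, where $s\geq0$ is the largest integer such that the monomial $y_k^s$ occurs in $F'$. Taking initial forms on both sides, and using \eqref{eq::x} and $b_{kk}=0$, we find
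\begin{displaymath}
  g_k=-g'_k \quad\textrm{and}\quad g_j=g'_j+[-b_{jk}]_+g'_k-s\,b_{jk} \quad (j\neq k).
\end{displaymath}
If $g_k\leq0$, then $g'_k\geq0$, and the inequality of Proposition \ref{prop::main} for $F'$ forces $s=0$. Thus $g'_j=g_j+[-b_{jk}]_+g_k$. If $g_k\geq0$, then $g'_k\leq0$, and the same argument with the two seeds interchanged gives $g_j=g'_j+[b_{jk}]_+g'_k$, that is, $g'_j=g_j+[b_{jk}]_+g_k$. In both cases we have obtained \eqref{eq::g}.

For (1), let $u$ and $v$ belong to one cluster, and let $k\leq r$. Pick $j\leq n$ with $b_{jk}\neq0$. Apply \eqref{eq::g} to $u$, $v$ and $uv$. Since $g$ and $g'$ are both additive, we get
\begin{displaymath}
  \min\big(g_k(u)+g_k(v),0\big)=\min\big(g_k(u),0\big)+\min\big(g_k(v),0\big).
\end{displaymath}
Hence $g_k(u)$ and $g_k(v)$ cannot have strictly opposite signs.

For (2), consider a relation $\sum_u c_uu=0$ among distinct cluster monomials, with $c_u\in\bZ\bP$. Let $v$ be one of them, and expand the relation in a cluster in which $v$ is a monomial, with coefficients in $\bZ\bP$. By Corollary \ref{coro::proper}, the monomial $v$ occurs in the expansion of no $u\neq v$. So $c_v=0$.

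For (3), let $u$ and $v$ have the same $\bg$-vector with respect to one seed. By (4), the same is true for every seed. In a seed in whose cluster $v$ is a monomial, this common vector is non-negative, and Corollary \ref{coro::proper} gives $u=v$. Finally, let $z_1,\ldots,z_n$ be the variables of a seed, and apply Lemma \ref{lemm::initial}(1) with a generic $w$ giving positive weight to all the $\hy_j$. The resulting basis of $\bZ^n$ consists of $g(z_1),\ldots,g(z_r)$ and the last $n-r$ standard basis vectors. Hence the projections of $g(z_1),\ldots,g(z_r)$ to $\bZ^r$ form a basis.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Constant terms of $F$-polynomials}\label{sect::F}
It remains to treat (5.4), whose skew-symmetric case is \cite[Theorem 3.13]{Plamondon11}.

\begin{theorem}\label{theo::F}
The constant term of every $F$-polynomial is $1$.
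\end{theorem}
\begin{proof}
Let $(\tB,\bx)$ have principal coefficients. Then $\tB$ has rank $r$, and a cluster variable can be written as $u=x^gF(\hy)$ as in Proposition \ref{prop::main}. Each $\hy_j$ is $x_{r+j}$ times a Laurent monomial in $x_1,\ldots,x_r$. Since $F$ is a polynomial with constant term $1$, the lowest power of $x_{r+j}$ in $u$ has exponent $g_{r+j}$. By Lemma \ref{lemm::easy}(2), $g_{r+j}=0$. So the $F$-polynomial of $u$ is $F(x_{r+1},\ldots,x_{2r})$.
\end{proof}

\begin{remark}
By \cite[Proposition 5.6]{FZ07}, Theorem \ref{theo::F} is equivalent to the sign-coherence of $\mathbf{c}$-vectors. This property thus also receives an elementary proof for all skew-symmetrizable matrices.
\end{remark}

%--------------------------------------------------------------------------
{\footnotesize
\begin{thebibliography}{99}

\bibitem{BZ05} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

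\bibitem{BN26} A.~Burcroff and S.~Neville, \emph{Eventual sign coherence}, arXiv:2605.12865.

\bibitem{Cao23} P.~Cao, \emph{F-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{Cao26} P.~Cao, \emph{Linear independence of global monomials on positive spaces}, arXiv:2608.30907.

\bibitem{CKLP13} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon, \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}, Compos. Math. \textbf{149} (2013), 1753--1764.

\bibitem{CL12} G.~Cerulli Irelli and D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part III: tagged triangulations and cluster monomials}, Compos. Math. \textbf{148} (2012), 1833--1866.

\bibitem{DWZ10} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

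\bibitem{Fei19} J.~Fei, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{FK10} C.~Fu and B.~Keller, \emph{On cluster algebras with coefficients and 2-Calabi--Yau categories}, Trans. Amer. Math. Soc. \textbf{362} (2010), 859--895.

\bibitem{FO20} N.~Fujita and H.~Oya, \emph{Newton--Okounkov polytopes of Schubert varieties arising from cluster structures}, arXiv:2002.09912.

\bibitem{GSV03} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

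\bibitem{LP22} F.~Li and J.~Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.

\bibitem{Nagao13} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013), 1313--1367.

\bibitem{Nakanishi21} T.~Nakanishi, \emph{Cluster algebras and scattering diagrams, Part II. Cluster patterns and scattering diagrams}, arXiv:2103.16309.

\bibitem{Plamondon11} P.-G.~Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. \textbf{147} (2011), 1921--1954; arXiv:1004.0830.

\bibitem{Qin17} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\end{thebibliography}
}

\end{document}
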